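\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lifshits tails: optimal fluctuations and exact constants]{Lifshits tails with anisotropic decay:\\ optimal fluctuations and exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integrated density of states $N$ of a periodic Schr\"odinger operator perturbed by a non-negative random potential $f*\mu$, for example one of Poissonian or alloy type. We prove that the Lifshits tail is given, to leading logarithmic order, by the best non-random trial function. This requires neither a decay rate of $f$ nor a quantitative bound on the probability that $\mu$ is small. For the anisotropically decaying $f$ of Kirsch and Warzel we deduce the exact order of $\log N$, and a necessary and sufficient condition for their formula for the Lifshits exponent. Under natural regularity conditions we obtain the asymptotics of $\log N$, including the constant, in the quantum, quantum-classical and classical regimes and on the transition lines between them.
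\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The low-lying states of a disordered solid live in large regions where the random potential happens to be small. Lifshits \cite{Lif63} concluded from this that the integrated density of states $N$ obeys
\begin{equation}\label{eq:lif}
 \log N(E)\sim-C\,(E-E_0)^{-\eta}\qquad\text{as }E\downarrow E_0
\end{equation}
at the bottom $E_0$ of the spectrum. We consider this problem for
\begin{equation}\label{eq:H}
 H(V)=-\Delta+U_{\rm per}+V,\qquad V(x)=\int_{\R^d}f(x-y)\,\mu(dy),
\end{equation}
with a periodic background $U_{\rm per}$, an impurity potential $f\ge0$ and a random measure $\mu$.

Suppose first that $U_{\rm per}=0$, that $\mu$ is a Poisson process and that $f$ decays like $|x|^{-\alpha}$. Then \eqref{eq:lif} is known, together with the value of $C$. This is due to Donsker and Varadhan \cite{DV75} and Nakao \cite{Nak77} in the quantum regime $\alpha>d+2$, to Pastur \cite{Pas77} in the classical regime $d<\alpha<d+2$, and to \^Okura \cite{Oku81} for $\alpha=d+2$. For alloy-type potentials the exponent $\eta$ was found in \cite{KM83,KS86,Mez87}.

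Kirsch and Warzel \cite{KW05} treated a general class of random measures and allowed anisotropic decay, $f(x)\asymp(\sum_k|x_k|^{\alpha_k})^{-1}$ with $x_k\in\R^{d_k}$. They proved that $\log|\log N(E)|/|\log(E-E_0)|$ tends to
\begin{equation}\label{eq:eta}
 \eta:=\sum_{k=1}^m\max\Big\{\frac{d_k}2,\frac{\gamma_k}{1-\gamma}\Big\},\qquad
 \gamma_k:=\frac{d_k}{\alpha_k},\quad\gamma:=\sum_{k=1}^m\gamma_k .
\end{equation}
This revealed a regime in which some directions behave quantum mechanically and others classically. Their bounds give the order of $\log N$ if a unit cube is empty with positive probability, but they do not give the constant.

Sharper results are available for short-range models without background. On the lattice, Biskup and K\"onig \cite{BK01} found exact constants for a large class of single-site distributions; see also \cite{Met11}. For continuum alloy-type potentials with compactly supported $f$, Kaleta and Pietruska-Pa{\l}uba proved \eqref{eq:lif} when the couplings have an atom at zero \cite{KP19a}, and found the order of $\log N$ without that condition \cite{KP19b}. Related two-sided bounds follow from the landscape law \cite{DFM19}. As far as we know, the constant has remained open in the quantum-classical regime, even for Poissonian impurities. The same applies to the quantum regime in the continuum when there is a periodic background or no atom at zero.

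We determine the constant in all these situations (Theorem~\ref{thm:const}). The starting point is a result which involves no decay exponents. The optimal-fluctuation method, which is often believed always to give the correct tail (see \cite{LMW03} and \cite[note~29]{LW04}), replaces the random ground state by the best non-random trial function. That this yields a lower bound goes back to \cite{Lut76,Pas77}. Theorem~\ref{thm:var} supplies the matching upper bound for the whole class \eqref{eq:H}. From it we obtain the order of $\log N$ for arbitrary $f$ (Theorem~\ref{thm:order}) and the exact range of validity of \eqref{eq:eta} (Theorem~\ref{thm:aniso}). The way the principle is formulated matters: in the appendix we show that its customary form as a Legendre transform is false in general.

Several of our tools are borrowed. We reduce to boxes of side comparable to $(E-E_0)^{-1/2}$ by a partition of unity, as in \cite{GK00,BK01}, and we use the cut-off of $\mu$ from \cite{KW05}. Coarse graining at negligible entropy cost is the idea behind \cite{DV75} and the enlargement of obstacles \cite{Szn98}. Here we apply it to ground states, which we approximate pointwise from below, and afterwards we remove the cut-off by resampling.

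\section{Basic quantities and main results}

\subsection{Random potentials and Schr\"odinger operators}

We use the maximum norm $|x|$ for points and the Euclidean norm for gradients. Put $\Lambda_j:=j+[-\frac12,\frac12[^d$ for $j\in\Z^d$, $Q_R:=\,]-R,R[^d$, $M_j:=\mu(\Lambda_j)$ and $M:=M_0$. The letters $c,C$ denote positive constants which may change from line to line. They depend only on the model and on the parameters shown as subscripts. The next two assumptions are always in force.

\begin{assumption}\label{ass:mu}
The random Borel measure $\mu$ on $\R^d$ has the following properties.
\begin{enumerate}
\item Its restrictions to the cubes $\Lambda_j$, shifted to $\Lambda_0$, are independent and identically distributed.
\item $0<\overline M:=\EE[M]<\infty$.
\item $g(\eps):=-\log\PP\{M\le\eps\}$ is finite for every $\eps>0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:f}
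Let $p=2$ if $d\le3$ and $p>d/2$ if $d\ge4$. The function $f\ge0$ satisfies $0<\|f\|_*:=\sum_j\|f\|_{L^p(\Lambda_j)}<\infty$, and $U_{\rm per}\in L^p_{\rm loc}(\R^d)$ is real and $\Z^d$-periodic.
\end{assumption}

This covers the Poisson, compound Poisson, compound displacement and alloy-type measures of \cite{KW05}, where in addition $g(\eps)=O(|\log\eps|)$ is required. The integrated density of states $N$ is the left-continuous version of the infinite-volume limit of the Dirichlet eigenvalue-counting functions of $H(V)$ per unit volume \cite{PF92}. We shift the energy so that $E_0:=\inf\operatorname{spec}H(0)=0$ and write $\widetilde N(t):=\int e^{-tE}\,dN(E)$.

Let $\psi$ be the continuous, strictly positive, periodic solution of $H(0)\psi=0$ with $\int_{\Lambda_0}\psi^2=1$, and let $c_\psi:=(\min\psi/\max\psi)^2$. For $0\le\phi\in H^1(\R^d)$ the quadratic form of $H(V)$ at $\psi\phi$ equals
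\[
 \cH(\phi):=\cE(\phi)+\int u_\phi\,d\mu,
\]
where
\[
 \cE(\phi):=\int|\nabla\phi|^2\psi^2\,dx,\qquad u_\phi(y):=\int f(z)\,(\psi\phi)(y+z)^2\,dz .
\]
We call $\phi$ a \emph{trial function} if it is non-random and $\|\psi\phi\|_2=1$. Finally, for Borel functions $u\ge0$ on $\Lambda_0$ and numbers $s\ge0$ we set
\[
 \cG(u):=-\log\EE\exp\Big(-\int_{\Lambda_0}u\,d\mu\Big),\qquad G(s):=-\log\EE\,e^{-sM}.
\]

\subsection{Optimal fluctuations}

With the supremum and infimum taken over trial functions, let
\[
 P(E):=\sup_\phi\PP\{\cH(\phi)<E\},\qquad\Gamma(t):=\inf_\phi\Gamma(t,\phi),
\]
where
\begin{equation}\label{eq:Gamma}
 \Gamma(t,\phi):=-\log\EE\,e^{-t\cH(\phi)}=t\,\cE(\phi)+\sum_{j\in\Z^d}\cG\big(t\,u_\phi(j+\cdot)\big).
\end{equation}

\begin{theorem}\label{thm:var}
For every $\eps\in\,]0,1[$ and all sufficiently small $E>0$,
\begin{equation}\label{eq:var}
 P\big((1-\eps)E\big)^{1+\eps}\le N(E)\le P\big((1+\eps)E\big)^{1-\eps}.
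\end{equation}
Moreover, $\log\widetilde N(t)\sim-\Gamma(t)$ as $t\to\infty$.
\end{theorem}

Up to constants, the optimisation reduces to one scalar equation. Put
\begin{equation}\label{eq:Psi}
 \Psi_L(t):=L^d\sum_{k\in\Z^d}G\Big(tL^{-d}\int_{L\Lambda_k}f\Big).
\end{equation}
The ratio $\Psi_L(t)/t$ decreases strictly from $\overline M\|f\|_1$ to $0$. Hence for small $E$ the equation $\Theta=\Psi_{E^{-1/2}}(\Theta/E)$ has exactly one positive solution $\Theta(E)$.

\begin{theorem}\label{thm:order}
For small $E>0$ one has $c\,\Theta(CE)\le|\log N(E)|\le C\,\Theta(cE)$.
\end{theorem}

\subsection{Lifshits tails for anisotropic decay}

Write $\R^d=\R^{d_1}\times\dots\times\R^{d_m}$. Let $\alpha_1,\dots,\alpha_m\in\,]0,\infty]$ be such that $0<\gamma<1$, and define $\eta$ by \eqref{eq:eta}. We set
\[
 \varrho(x):=\sum_{k:\,\alpha_k<\infty}|x_k|^{\alpha_k},\qquad D_rx:=(r^{1/\alpha_1}x_1,\dots,r^{1/\alpha_m}x_m).
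\]

\begin{assumption}\label{ass:decay}
The support of $f$ is bounded in the directions with $\alpha_k=\infty$, and $f\le C/\varrho$ wherever $\varrho$ is large. If $\eta>d/2$, then also $\int_{\varrho>r}f\ge c\,r^{\gamma-1}$ for large $r$.
\end{assumption}

This follows from the decay assumption of \cite{KW05}. A compactly supported $f$ is covered by taking all $\alpha_k$ large and finite.

\begin{theorem}\label{thm:aniso}
Under Assumption~\ref{ass:decay} the following holds for small $E>0$.
\begin{enumerate}
\item $|\log N(E)|\ge c\,\big(E^{-\eta}+E^{-d/2}g(CE)\big)$.
\item If $\eta=d/2$, then $|\log N(E)|\le C\,E^{-d/2}g(cE)$.
\item If $g(E)=O(E^{-\xi})$ with $\xi\ge\eta-d/2$, then $|\log N(E)|=O(E^{-d/2-\xi})$.
\end{enumerate}
\end{theorem}

Thus the Lifshits exponent equals \eqref{eq:eta} if and only if $g(E)\le E^{d/2-\eta-o(1)}$, and $|\log N(E)|\asymp E^{-\eta}$ if and only if $g(E)=O(E^{d/2-\eta})$. In the setting of \cite{KW05} a logarithmic correction can therefore occur only if $\eta=d/2$.

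The constants require some more notation. The background enters through the inverse effective mass, that is, the positive definite symmetric matrix $A$ with
\[
 \xi\cdot A\xi=\min_{v\ \rm periodic}\int_{\Lambda_0}|\xi+\nabla v|^2\psi^2,\qquad\text{and we put}\quad
 \cE_A(\Phi):=\int\nabla\Phi\cdot A\nabla\Phi .
\]
It also enters through the periodic function $w(y):=\int f(z)\psi(y+z)^2dz$. We put $G_w(s):=\cG(sw)$, so that $G(cs)\le G_w(s)\le G(Cs)$.

We call the direction $k$ \emph{quantum}, \emph{critical} or \emph{classical} according as $\alpha_k(1-\gamma)$ is larger than, equal to or smaller than $2$, and we group the variables accordingly as $x=(x_q,x_0,x_c)$. Some groups may be empty. Classical directions exist precisely if $\eta>d/2$.

\begin{assumption}\label{ass:hom}
Unless all directions are quantum, $rf(D_rx)$ converges as $r\to\infty$, uniformly on compact subsets of $\{\varrho>0\}$, to a continuous function $F(x)$. If all directions are quantum, nothing is required and we put $F:=0$.
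\end{assumption}

The standard example is $f\sim F=1/\varrho$ at infinity. Let $\overline{\psi^2}$ be the average of $\psi^2$ over a period in all variables with $\alpha_k<\infty$. For $Y\in\R^d$ and $y\in\Lambda_0$ define
\begin{equation}\label{eq:T}
 T_\Phi(Y,y):=\int_{\R^d}F(z_q,z_0,-Y_c)\,\overline{\psi^2}(y+z)\,\Phi(Y_q,Y_0+z_0,z_c)^2\,dz\in[0,\infty].
\end{equation}
If all $\alpha_k$ are finite or $U_{\rm per}=0$, then $\overline{\psi^2}=1$ and $T_\Phi$ does not depend on $y$, so that $\cG$ may be replaced by $G$ below. Lastly, we define $\sigma_*\in[0,1[$ and $\mathcal C$ by
\[
 \frac{\sigma_*}{1-\sigma_*}=\eta-\frac d2,\qquad
 \mathcal C(\eta,\chi):=\eta^\eta\Big(\frac{\chi}{1+\eta}\Big)^{1+\eta}.
\]

\begin{theorem}\label{thm:const}
Let Assumption~\ref{ass:decay} hold. The infima below are taken over $0\le\Phi\in H^1(\R^d)$ with $\|\Phi\|_2=1$, and both lie in $]0,\infty[$.
\begin{enumerate}
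\item[\rm(a)] Suppose that Assumption~\ref{ass:hom} holds and $s^{-\sigma_*}G_w(s)\to b\in[0,\infty[$ as $s\to\infty$. Then
\[
 \lim_{E\downarrow0}E^\eta\log N(E)=-\mathcal C(\eta,\chi),
\]
where
\begin{equation}\label{eq:chi}
 \chi:=\inf_\Phi\Big\{\cE_A(\Phi)+b\int_{\Phi>0}\Phi^{2\sigma_*}+\int_{O_\Phi}\cG\big(T_\Phi(Y,\cdot)\big)\,dY\Big\}.
\end{equation}
Here $O_\Phi:=\R^d$ if $\eta>d/2$ and $O_\Phi:=\{\Phi=0\}$ if $\eta=d/2$.
\item[\rm(b)] Suppose that $s^{-\sigma_*}G_w(s)\to\infty$ and that $G_w$ is regularly varying at infinity with index $\sigma<1$. Let $s_E>0$ solve $G_w(s_E)=Es_E$. Then, as $E\downarrow0$,
\[
 \log N(E)\sim-\mathcal C\Big(\frac d2+\frac\sigma{1-\sigma},\chi\Big)\,E^{-d/2}\,G_w(s_E),
\]
where $\chi:=\inf_\Phi\big\{\cE_A(\Phi)+\int_{\Phi>0}\Phi^{2\sigma}\big\}$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) If $\eta>d/2$, every random measure admitted in \cite{KW05} falls under (a) with $b=0$, by \eqref{eq:Gg} below.

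(ii) If $\eta=d/2$, then $G_w(s)\to|\log\PP\{M=0\}|$. So (a) is the case of an atom at zero. Without an atom some regularity of the distribution is needed, as the appendix shows.

(iii) We give no explicit constant if $G_w$ has index $1$. Theorems~\ref{thm:var} and~\ref{thm:order} still apply in that case.
\end{remarks}

\subsection{The three regimes}

We spell out Theorem~\ref{thm:const} for $g(\eps)=O(|\log\eps|)$.

\smallskip
\noindent{\bf Quantum regime.} Let $\eta=d/2$, and let $\kappa_d$ be the lowest Dirichlet eigenvalue of $-\Delta$ on a ball of unit volume. The Faber--Krahn inequality gives
\[
 \log N(E)\sim-\sqrt{\det A}\,\Big(\frac{\kappa_d}E\Big)^{d/2}\times
 \begin{cases}|\log\PP\{M=0\}|&\text{if }\PP\{M=0\}>0,\\
 \kappa\,|\log E|&\text{if }g(\eps)\sim\kappa|\log\eps|.\end{cases}
\]
In the first line we have assumed that no direction is critical. The second line, where $G_w(s)\sim\kappa\log s$, also holds with critical directions. It covers uniformly distributed couplings.

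\smallskip
\noindent{\bf Quantum-classical regime.} Suppose that there are quantum and classical directions but no critical ones, and that $\overline{\psi^2}=1$. Let $d_q$, $\gamma_q$ and $\gamma_c$ be the sums of the $d_k$ and $\gamma_k$ over the respective groups, and let $A_q$ be the diagonal block of $A$ belonging to $x_q$. Put
\[
 \nu:=\frac{\gamma_c}{1-\gamma_q},\qquad I_F:=\int G\Big(\int F(x_q,x_c)\,dx_q\Big)dx_c .
\]
By homogeneity of $F$, the last term in \eqref{eq:chi} equals $I_F\int\varphi^{2\nu}dx_q$, where $\varphi^2:=\int\Phi^2dx_c$. A shear $x_c\mapsto x_c-Bx_q$ makes $A$ block diagonal without changing $A_q$ or $\varphi$. Hence $\cE_A(\Phi)\ge\cE_{A_q}(\varphi)$, and equality is approached by product functions which spread out in the sheared variable. Therefore
\[
 \chi=\inf_{\|\varphi\|_2=1}\int_{\R^{d_q}}\big(\nabla\varphi\cdot A_q\nabla\varphi+I_F\,|\varphi|^{2\nu}\big)\,dx_q ,
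\]
which amounts to the sharp constant in a Gagliardo--Nirenberg inequality. For $d_q=1$ the extremals are, up to scaling, one arch of $\cos^{1/(1-\nu)}$ \cite{Nag41}. Inserting them gives, with Euler's beta function $\mathrm B$,
\[
 \lim_{E\downarrow0}E^\eta\log N(E)=-\sqrt{A_q}\;\mathrm B\big(\tfrac12,\eta\big)\,I_F^{\,\eta+1/2}.
\]

\smallskip
\noindent{\bf Classical regime.} If all directions are classical, then $\chi=\int G(F(x))\,dx$. The background has no influence on the constant.

\section{Basic inequalities and auxiliary results}

The functional $\cG$ is increasing, vanishes at $0$ and is concave by H\"older's inequality. Hence $\cG(au)\le a\,\cG(u)$ for $a\ge1$, the function $G$ is subadditive, and $G(s)\le\overline Ms$. Furthermore
\begin{equation}\label{eq:Gg}
 G(s)\le s\eps+g(\eps)\quad(s,\eps>0),\qquad g\big(2G(s)/s\big)\le C\,G(s)\quad(s\ge1).
\end{equation}
The first bound comes from restricting the expectation to $\{M\le\eps\}$. The second comes from $e^{-G(s)}\le\PP\{sM\le2G(s)\}+e^{-2G(s)}$ and $G(s)\ge G(1)>0$. Since $M$ is not almost surely constant, $G(s)/s$ decreases strictly from $\overline M$ to $0$. Likewise $G_w(s)/s$ decreases strictly to $0$.

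We write $\hat u_\phi(j):=\sup_{\Lambda_j}u_\phi$. If $f$ is replaced by another function $\tilde f$, we write $u_\phi[\tilde f]$ and $\hat u_\phi[\tilde f]$.

\subsection{Reduction to finite volume}

For $R\in\mathbb N$ let $\lambda_R$ be the lowest Dirichlet eigenvalue of $H(V)$ on $Q_R$.

\begin{lemma}\label{lem:ims}
There is a constant $C_0$ such that for $R\in\mathbb N$, $E,t>0$ and $\eps\in\,]0,1]$:
\begin{enumerate}
\item $(2R)^{-d}\,\PP\{\lambda_R<E\}\le N(E)\le C(1+E)^{d/2}\,\PP\{\lambda_R<E+C_0R^{-2}\}$.
\item $P(E)\le C_\eps\,(1+E^{-d/2})\,N((1+\eps)E)$.
\item The infimum of $\Gamma(t,\phi)$ over trial functions in $H^1_0(Q_R)$ is at most $\Gamma(t)+C_0tR^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0\le\vartheta\in C_c^\infty(Q_1)$ with $\sum_{k\in\Z^d}\vartheta(x-k)^2=1$ and put $\phi_k:=\vartheta(\cdot/R-k)\phi$. Then $\sum_k\phi_k^2=\phi^2$, and the IMS formula gives
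\begin{equation}\label{eq:ims}
 \sum_k\cE(\phi_k)\le\cE(\phi)+C_0R^{-2}\|\psi\phi\|_2^2 ,
\end{equation}
whatever the sign of $\phi$.

The lower bound in (i) is Dirichlet bracketing \cite{KM83}. By \eqref{eq:ims} and the min-max principle, the number of eigenvalues below $E$ in a large cube is at most the total number of Dirichlet eigenvalues below $E+C_0R^{-2}$ of the cubes $Q_R+Rk$ which meet it. Comparison of $\cE$ with the form of $-\Delta$ shows that each of these cubes has at most $CR^d(1+E)^{d/2}$ such eigenvalues. Taking expectations proves (i).

For a trial function $\phi$ the weights $p_k:=\|\psi\phi_k\|_2^2$ sum to $1$. Let $R:=\lceil(2C_0/\eps E)^{1/2}\rceil$, and let $\lambda^{(k)}$ be the lowest Dirichlet eigenvalue on $Q_R+Rk$. If $\cH(\phi)<E$, then $\sum p_k\lambda^{(k)}<(1+\eps/2)E$. So the indices with $\lambda^{(k)}<(1+\eps)E$ have total weight at least $\eps/4$. Markov's inequality yields $P(E)\le4\eps^{-1}\PP\{\lambda_R<(1+\eps)E\}$, and (ii) follows from (i).

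Finally, \eqref{eq:ims} and the concavity of $\cG$ give $\sum p_k\Gamma(t,p_k^{-1/2}\phi_k)\le\Gamma(t,\phi)+C_0tR^{-2}$ for any $R$. Lattice translations do not change $\Gamma(t,\cdot)$, so (iii) follows.
\end{proof}

\subsection{Block averages of the impurity potential}

\begin{lemma}\label{lem:block}
Let $L\ge1$ and $t>0$.
\begin{enumerate}
\item There is a trial function $\phi$ with $\cE(\phi)\le CL^{-2}$ and $\sum_jG(t\hat u_\phi(j))\le C\Psi_L(t)$. In particular, $\Gamma(t)\le C(tL^{-2}+\Psi_L(t))$.
\item $\Gamma(t)\ge c\min\{tL^{-2},\Psi_L(t)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_k:=f\,1_{L\Lambda_k}$ and $a_k:=L^{-d}\int f_k$. For (i) take a multiple of $\vartheta(\cdot/L)$. Then $u_\phi[f_k]\le Ca_k$, and the support of $u_\phi[f_k]$ meets at most $CL^d$ unit cubes. The claim follows from subadditivity of $G$.

For (ii) let $\phi$ be a trial function and $v(y):=\int f(z)\phi(y+z)^2dz\le Cu_\phi(y)$. Let $p'$ be the exponent conjugate to $p$. For $y,y'\in\Lambda_j$ the inequalities of Minkowski, H\"older and Sobolev--Poincar\'e give
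\begin{align*}
 \big|\sqrt{v(y)}-\sqrt{v(y')}\big|^2&\le\sum_i\|f\|_{L^p(\Lambda_i)}\,\|\phi(y+\cdot)-\phi(y'+\cdot)\|_{L^{2p'}(\Lambda_i)}^2\\
 &\le C\sum_i\|f\|_{L^p(\Lambda_i)}\,\|\nabla\phi\|_{L^2(Q_1+i+j)}^2 .
\end{align*}
Hence $\sup_{\Lambda_j}v\le2\inf_{\Lambda_j}v+e_j$ with $\sum_je_j\le C\cE(\phi)$, and
\begin{equation}\label{eq:v}
 \int G(tv)\,dy\le C\sum_jG\big(t\inf_{\Lambda_j}u_\phi\big)+Ct\,\cE(\phi)\le C\,\Gamma(t,\phi).
\end{equation}

We may assume $L^2\|\nabla\phi\|_2^2\le\frac12\|\phi\|_2^2$, since otherwise $t\cE(\phi)\ge ctL^{-2}$. Then the blocks $L\Lambda_i$ on which $L^2\int|\nabla\phi|^2\le\int\phi^2=:p_i$ carry at least half of $\|\phi\|_2^2$. On such a block, Poincar\'e's inequality gives $\int(\phi-\bar\phi)^2\le p_i/9$ for the mean value $\bar\phi$. So $L^d\bar\phi^2\ge8p_i/9$, and $\phi\ge\bar\phi/2$ on at least half of the block. Thus $C\phi^2$ dominates a convex combination of functions $L^{-d}1_B$, where $B$ lies in a block and $|B|\ge L^d/2$.

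By \eqref{eq:v} and concavity it remains to bound $\int G(t\sum_kv_k)$ from below, where $v_k(y):=L^{-d}\int f_k(z)1_B(y+z)\,dz$. We have $v_k\le a_k$ and $\int v_k\ge L^da_k/2$. At almost every point at most $2^d$ of the $v_k$ are non-zero. Therefore
\[
 \int G\Big(t\sum_kv_k\Big)\ge2^{-d}\sum_k\int G(tv_k)\ge2^{-d}\sum_{k:\,a_k>0}G(ta_k)\int\frac{v_k}{a_k}\ge2^{-d-1}\Psi_L(t).\qedhere
\]
\end{proof}

For large $L$ the term $k=0$ in \eqref{eq:Psi} gives
\begin{equation}\label{eq:core}
 \Psi_L(t)\ge c\,L^dG(tL^{-d}).
\end{equation}
Choosing $t=L^{d+2}$ and using Markov's inequality $P(E)\le e^{tE-\Gamma(t)}$, we obtain
\begin{equation}\label{eq:apriori}
 \Gamma(t)\ge c\,t^{d/(d+2)},\qquad P(E)\le\exp(-cE^{-d/2})
\end{equation}
for large $t$ and small $E$. Lemma~\ref{lem:block}(i) also shows that $\Gamma(t)=o(t)$.

\subsection{Shells of an anisotropic impurity potential}

In this subsection Assumption~\ref{ass:decay} holds and $L$ and $r$ are large. Put
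\[
 r_1:=L^{\min_k\alpha_k},\qquad r_*:=L^{2/(1-\gamma)},\qquad v_L(r):=\prod_k\max\{L,r^{1/\alpha_k}\}^{d_k}.
\]
Then $v_L(r_1)=L^d$ and $v_L(r_*)=L^{2\eta}$, and $r_1<r_*$ precisely if $\eta>d/2$.

A translate of $D_rQ_K$ meets at most $C_Kr^\gamma$ unit cubes. So if $|\tilde f|\le r^{-1}1_{D_rQ_K}$, then
\begin{equation}\label{eq:young}
 \sum_j\sup_{y\in\Lambda_j}\Big|\int\tilde f(x-y)\,q(x)\,dx\Big|\le C_K\,r^{\gamma-1}\|q\|_1\qquad(q\in L^1(\R^d)).
\end{equation}
Up to a constant factor this applies to the shell $f^{(r)}:=f\,1_{\{r\le\varrho<2r\}}$. If the trial function $\phi$ is supported in $Q_{R_0L}$, at most $C_{R_0}v_L(r)$ of the numbers $\hat u_\phi[f^{(r)}](j)$ are non-zero. Jensen's inequality then gives
\begin{equation}\label{eq:Sigma}
 \sum_jG\big(t\hat u_\phi[f^{(r)}](j)\big)\le C_{R_0}\Sigma(r),\qquad
 \Sigma(r):=v_L(r)\,G\Big(\frac{t\,r^{\gamma-1}}{v_L(r)}\Big).
\end{equation}
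In the same way, the sum \eqref{eq:Psi} formed with $f^{(r)}$ is at most $C\Sigma(r)$. Note that $\Sigma(r)\le C_K\Sigma(r')$ if $1/K\le r/r'\le K$.

We call a function $t=t(L)$ \emph{admissible} in either of two cases. The first is $\eta=d/2$. The second is that $t\ge L^{2+2\eta}$ and, for some $\sigma\in\,]0,1[$,
\[
 G(x)\le x^{\sigma+o(1)}\quad(x\to\infty),\qquad tL^{-d}=L^{2/(1-\sigma)+o(1)}\quad(L\to\infty).
\]

\begin{lemma}\label{lem:shell}
For all $t>0$ one has $\Psi_L(t)\ge cL^{2\eta}G(tL^{-2-2\eta})$. For a given admissible $t(L)$ and $\delta>0$,
\begin{gather}
 \Sigma(r)\le C_\delta\,tL^{-2}\min\{r/r_*,r_*/r\}^c\qquad(r\ge\delta r_1),\label{eq:shell}\\
 \Psi_L(t)\le C\big(L^dG(tL^{-d})+tL^{-2}\big).\label{eq:Psiup}
\end{gather}
\end{lemma}

\begin{proof}
If $\eta=d/2$, the first claim follows from \eqref{eq:core}. Otherwise, for a large fixed $K$, the restriction of $f$ to $\{r_*<\varrho\le Kr_*\}$ has integral at least $cr_*^{\gamma-1}=cL^{-2}$. Its block averages are at most $Cr_*^{\gamma-1}/v_L(r_*)=CL^{-2-2\eta}$. The claim follows because $G(x)/x$ decreases.

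The bound $G(x)\le\overline Mx$ gives $\Sigma(r)\le\overline MtL^{-2}(r_*/r)^{1-\gamma}$. This proves \eqref{eq:shell} for $r\ge r_*$, and for all $r\ge\delta r_1$ if $\eta=d/2$. If $\eta>d/2$, take $\sigma'\in\,]\sigma,1[$. Then $G(x)\le Cx^{\sigma'}$ for all $x\ge0$, so that
\[
 \Sigma(r)\le CtL^{-2}B(r),\qquad B(r):=L^2\,\big(v_L(r)/t\big)^{1-\sigma'}r^{-(1-\gamma)\sigma'}.
\]
Here $B(r_*)=(L^{2+2\eta}/t)^{1-\sigma'}\le1$, while
\[
 B(r_1)=L^{2(\sigma'-\sigma)/(1-\sigma)+o(1)}\,r_1^{-(1-\gamma)\sigma'}\le(r_1/r_*)^c
\]
if $\sigma'$ is close to $\sigma$. Since $\log B$ is convex in $\log r$, we get $B(r)\le(r/r_*)^c$ on $[r_1,r_*]$. On $[\delta r_1,r_1]$ we use $\Sigma(r)\le C_\delta\Sigma(r_1)$. This proves \eqref{eq:shell}.

The restriction of $f$ to $\{\varrho<r_1\}$ lives in $Q_L$ and contributes at most $CL^dG(tL^{-d})$ to $\Psi_L(t)$. Summing \eqref{eq:shell} over $r=2^ir_1$, $i\ge0$, gives \eqref{eq:Psiup}.
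\end{proof}

\subsection{Scaling limits}

For functions $\Phi_L$ we write $\phi_L:=L^{-d/2}\Phi_L(\cdot/L)$. If $\Phi_L\to\Phi$ in $L^2$ as $L\to\infty$, then $\|\psi\phi_L\|_2\to\|\Phi\|_2$. We use the theorem on periodic homogenisation \cite[Chs.~24, 25]{DM93} in the following form.

\begin{proposition}\label{prop:hom}
Let $O\subset\R^d$ be open and bounded and $\Phi\in H^1_0(O)$. If $\Phi_L\in H^1_0(O)$ and $\Phi_L\to\Phi$ in $L^2$, then $\liminf L^2\cE(\phi_L)\ge\cE_A(\Phi)$. There is such a family with $L^2\cE(\phi_L)\to\cE_A(\Phi)$.
\end{proposition}

The potential energy lives on two scales. Let $[x]$ be the site $j$ with $x\in\Lambda_j$. Let $S_L$ multiply $x_k$ by $\max\{L,r_*^{1/\alpha_k}\}$, so that $\det S_L=L^{2\eta}$. For $K\in\mathbb N$ choose continuous functions $\pi_K$, increasing in $K$, with $1_{[1/K,K]}\le\pi_K\le1_{[1/(2K),2K]}$. Put $f^K:=f\,\pi_K(\varrho/r_*)$ and $F^K:=F\,\pi_K(\varrho)$, and define $T^K_\Phi$ by \eqref{eq:T} with $F^K$ in place of $F$. For $y\in\Lambda_0$ let
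\[
 a_L(X,y):=L^du_{\phi_L}([LX]+y),\qquad a^K_L(Y,y):=L^{2+2\eta}u_{\phi_L}[f^K]([S_LY]+y).
\]

\begin{lemma}\label{lem:scale}
Let $\Phi_L$ be bounded in $H^1(\R^d)$ and converge to $\Phi$ in $L^2$. Then
\begin{equation}\label{eq:lim1}
 \int\sup_{y\in\Lambda_0}\big|a_L(X,y)-w(y)\Phi(X)^2\big|\,dX\to0 .
\end{equation}
If Assumptions~\ref{ass:decay} and~\ref{ass:hom} hold and not all directions are quantum, then also
\begin{equation}\label{eq:lim2}
 \int\sup_{y\in\Lambda_0}\big|a^K_L(Y,y)-T^K_\Phi(Y,y)\big|\,dY\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The inequalities of H\"older and Sobolev on the cubes $Q_1+i$ give
\[
 \sum_j\sup_{\Lambda_j}\big|u_\phi[\tilde f]-u_{\phi'}[\tilde f]\big|\le C\|\tilde f\|_*\,\|\phi-\phi'\|_{H^1}\|\phi+\phi'\|_{H^1}.
\]
Since $\|\nabla\phi_L\|_2=O(1/L)$, this reduces \eqref{eq:lim1} to the case where $\Phi_L=\Phi\in C_c^\infty$ and $f$ has compact support. Then the integrand tends to $0$ uniformly and vanishes outside a fixed compact set.

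For \eqref{eq:lim2} write $D:=D_{r_*}$. By \eqref{eq:young} and Assumption~\ref{ass:hom} we may replace $f^K$ by $r_*^{-1}F^K(D^{-1}\cdot)$. By \eqref{eq:young} and the bound $\int\sup_y|T^K_\Phi-T^K_{\Phi'}|\,dY\le C_K\|\Phi^2-\Phi'^2\|_1$, we may again assume $\Phi_L=\Phi\in C_c^\infty$. With $j=[S_LY]$ we then have
\[
 a_L^K(Y,y)=L^{2\eta-d}\int F^K(z)\,\psi(j+y+Dz)^2\,\Phi\Big(\frac{j+y+Dz}L\Big)^2dz .
\]
Take $(j+y+Dz)_c/L$ as the new variable $z_c$. The Jacobian cancels the prefactor, and we obtain
\[
 \int F^K\big(z_q,z_0,-Y_c+o(1)\big)\,\psi\big((y+Dz)_q,y_0+Lz_0,Lz_c\big)^2\,
 \Phi\big(Y_q+o(1),Y_0+z_0+o(1),z_c\big)^2dz .
\]
Here $Y$ and $z$ are confined to a fixed compact set and the errors are uniform. Approximate $\psi^2$ uniformly by trigonometric polynomials. By the Riemann--Lebesgue lemma, only the modes which are constant in all variables with $\alpha_k<\infty$ survive. So the integral tends to $T^K_\Phi(Y,y)$, uniformly in $Y$ and $y$.
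\end{proof}

\section{Upper bound}

In the first three subsections we fix $\eps\in\,]0,\frac12[$ and put $L:=E^{-1/2}$ and $R:=\lceil(C_0/\eps)^{1/2}L\rceil$. For small $E$, Lemma~\ref{lem:ims} gives
\begin{equation}\label{eq:start}
 N(E)\le C\,\PP\{\lambda_R<(1+\eps)E\}.
\end{equation}

\subsection{Approximation of ground states from below}

\begin{lemma}\label{lem:net}
There are $\theta,\tau\in\,]0,1[$, depending on $\eps$, and for every large $L$ a set $\mathcal Z$ of at most $e^{\eps L^d}$ continuous functions $0\le\zeta\in H^1_0(Q_R)$ with $\|\psi\zeta\|_2\ge1-\eps$, such that the following holds. Let $W\ge0$ satisfy
\begin{equation}\label{eq:W}
 \sup_j\|W\|_{L^p(\Lambda_j)}\le3^d(\|f\|_*+1)\,\theta .
\end{equation}
Suppose that the lowest Dirichlet eigenvalue $\lambda$ of $H(W)$ on $Q_R$ is at most $2E$, and let $\psi\phi\ge0$ be the normalised ground state. Then some $\zeta\in\mathcal Z$ satisfies $\cE(\zeta)\le\cE(\phi)+\eps E$ and
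\begin{equation}\label{eq:below}
 \phi(x')\ge\zeta(x)+\tau L^{-d/2}\qquad\text{whenever }\zeta(x)>0\text{ and }|x-x'|\le2 .
\end{equation}
\end{lemma}

\begin{proof}
On $Q_R$ we have $\nabla\cdot\psi^2\nabla\phi=q:=(W-\lambda)\psi^2\phi$. Extended by zero, $\phi$ satisfies $-\nabla\cdot\psi^2\nabla\phi\le2L^{-2}\psi^2\phi$ weakly on $\R^d$. The local maximum estimate \cite[Thm.~8.17]{GT83} on balls of radius $L$ gives $\phi\le CL^{-d/2}$.

Next we use the De Giorgi--Nash estimate \cite[Thm.~8.24]{GT83}. For a solution on a ball of radius $\rho$ around $x$, it bounds $|\phi(x)-\phi(x')|$ by
\[
 C\,(|x-x'|/\rho)^\beta\,\big(\|\phi\|_\infty+\rho^{2-d/p}\|q\|_{L^p}\big),
\]
where the norms refer to the ball and $C,\beta>0$ depend only on $d$, $p$ and the bounds on $\psi$. To cover the boundary, reflect $\phi$ oddly and the coefficients evenly in the faces of $Q_R$. For $\rho=\theta^{-1/2}$ and $E\le\theta$ we have $\|q\|_{L^p}\le C\rho^{d/p}\theta L^{-d/2}$. Hence
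\begin{equation}\label{eq:holder}
 |\phi(x)-\phi(x')|\le C\,\big(\sqrt\theta\,|x-x'|\big)^\beta L^{-d/2}
\end{equation}
on $\overline{Q_R}$, and therefore on $\R^d$ for the extension by zero.

Choose $\tau$ so small that $a:=\tau L^{-d/2}$ satisfies $5a(2R)^{d/2}\le\eps$. Sort all the functions $\phi$ in question into classes according to the integers $\lfloor\phi(x)/a\rfloor$, $x\in\ell\Z^d\cap Q_R$. There are at most $(C/\tau+1)^{(2R/\ell+1)^d}$ classes. For a large fixed $\ell\ge2$ and all large $L$ this is at most $e^{\eps L^d}$. Now choose $\theta$ so small that \eqref{eq:holder} is at most $a$ for $|x-x'|\le\ell$. Two members of one class then differ by at most $3a$ everywhere.

From each non-empty class pick a member $\phi'$ for which $\cE(\phi')$ is within $\eps E$ of the infimum over the class, and let $\mathcal Z$ consist of the functions $\zeta:=(\phi'-5a)_+$. Then $\cE(\zeta)\le\cE(\phi')$ and $\|\psi\zeta\|_2\ge1-5a(2R)^{d/2}$. If $\phi$ lies in the class of $\phi'$ and $|x-x'|\le2$, then $\phi(x')\ge\phi'(x)-4a$. This gives \eqref{eq:below}.
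\end{proof}

\subsection{Regularisation of the random measure}

Following \cite{KW05}, let $\mu^{(h)}$ be the measure which equals $\min\{1,h/M_j\}\,\mu$ on $\Lambda_j$. We use the low cut-off $\theta$ for the central part of $f$ and a high cut-off $h$ for its tail.

Put $c_1:=-\log\EE\,e^{-\min\{M,1\}}$ and $C_1:=(1+2/c_\psi)/c_1$. Choose $h_0\ge1$, then $C_2$, and then $h\ge h_0$ such that
\begin{equation}\label{eq:par}
 C_1\,\EE[M;M>h_0]\le\eps,\qquad C_2:=\max\Big\{1,\frac{C_1h_0^2}{\eps^2}\Big\},\qquad
 \frac{\PP\{M>h\}}{\PP\{M\le c_\psi h\}}\le\frac\eps{C_1C_2}.
\end{equation}
Let $f_0$ be the restriction of $f$ to finitely many cubes $\Lambda_k$, each with $\int_{\Lambda_k}f>0$, such that $f_1:=f-f_0$ has $\|f_1\|_*\le\theta/h$. None of these choices depends on $L$. The potential
\[
 W:=f_0*\mu^{(\theta)}+f_1*\mu^{(h)}\le V
\]
satisfies \eqref{eq:W} by Minkowski's inequality.

Fix $\zeta\in\mathcal Z$. We call a site $j$ \emph{outer} if $u_\zeta[f_0]$ vanishes on $\Lambda_j$, and \emph{inner} otherwise. There are at most $C_\eps L^d$ inner sites. Put $h_j:=\theta$ for inner sites and $h_j:=h$ for outer sites, and let
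\[
 s_j:=\hat u_\zeta(j),\qquad Y_j:=\int_{\Lambda_j}u_\zeta\,d\mu\le s_jM_j,\qquad
 Z_j:=\begin{cases}Y_j&\text{if }M_j\le h_j,\\ c_\psi s_jh_j&\text{if }M_j>h_j.\end{cases}
\]
Let $\Omega_\zeta$ be the event on which the following three conditions hold:
\begin{gather}
 \cE(\zeta)+\sum_jZ_j<(1+2\eps)E,\label{eq:c1}\\
 \sum_{j\ \rm outer}s_j\min\{M_j,1\}\le2E/c_\psi,\label{eq:c2}\\
 \#\{j\text{ inner}:M_j>\theta\}\le C_3L^{d-2}.\label{eq:c3}
\end{gather}

\begin{lemma}\label{lem:cover}
For a suitable constant $C_3$, depending on $\eps$, and all large $L$, the event $\{\lambda_R<(1+\eps)E\}$ is contained in $\bigcup_{\zeta\in\mathcal Z}\Omega_\zeta$.
\end{lemma}

\begin{proof}
On this event Lemma~\ref{lem:net} applies to $W$ and provides $\phi$ and $\zeta$. We have $\cE(\phi)+\sum_jX_j<(1+\eps)E$, where
\[
 X_j:=\int_{\Lambda_j}u_\phi[f_0]\,d\mu^{(\theta)}+\int_{\Lambda_j}u_\phi[f_1]\,d\mu^{(h)} .
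\]
By \eqref{eq:below}, for $i=0,1$ and $y,y'\in\Lambda_j$,
\[
 u_\phi[f_i](y)\ge u_\zeta[f_i](y),\qquad u_\phi[f_i](y')\ge c_\psi\,u_\zeta[f_i](y).
\]
At inner sites we use $\mu^{(h)}\ge\mu^{(\theta)}$, and at outer sites $u_\zeta=u_\zeta[f_1]$. In both cases we obtain $X_j\ge Z_j$ and $X_j\ge c_\psi s_j\min\{M_j,h_j\}$. This proves \eqref{eq:c1} and \eqref{eq:c2}.

If $j$ is inner, then $\zeta>0$ somewhere in $\Lambda_j+\Lambda_k$ for one of the cubes $\Lambda_k$ defining $f_0$. By \eqref{eq:below}, $\phi\ge\tau L^{-d/2}$ on all of $\Lambda_j+\Lambda_k$. So $M_j>\theta$ implies $X_j\ge c_\eps L^{-d}$, and \eqref{eq:c3} follows from $\sum_jX_j\le2L^{-2}$.
\end{proof}

The next proposition removes the cut-off.

\begin{proposition}\label{prop:resample}
For all large $L$ and all $\zeta\in\mathcal Z$,
\[
 \PP\{\cH(\zeta)<(1+5\eps)E\}\ge e^{-\eps L^d}\,\PP(\Omega_\zeta)^{1+\eps}.
\]
\end{proposition}

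\begin{proof}
We may assume $\PP(\Omega_\zeta)=e^{-I}>0$. Put $t:=C_2(I+1)/E$. By concavity, $-\log\EE\,e^{-x\min\{M,1\}}\ge c_1\min\{1,x\}$. The exponential Markov inequality for \eqref{eq:c2} therefore gives
\[
 \sum_{j\ \rm outer}\min\{1,ts_j\}\le(I+2tE/c_\psi)/c_1\le C_1tE .
\]
Call an outer site \emph{far} if $ts_j\le1$, and call all other sites, inner or outer, \emph{near}. Then
\begin{equation}\label{eq:far}
 \#\{j\text{ outer and near}\}\le C_1C_2(I+1),\qquad\sum_{\rm far}s_j\le C_1E,\qquad\sum_{\rm far}s_j^2\le C_1E/t .
\end{equation}

We first replace the far sites by their mean $\overline Y:=\sum_{\rm far}\EE[Y_j]\le C_1\overline ME$. For far $j$ the variables $Y_j1_{\{M_j\le h_0\}}\le Z_j$ are independent and take values in $[0,h_0s_j]$. By \eqref{eq:par} their means add up to at least $\overline Y-\eps E$. Hoeffding's inequality yields
\[
 \PP\Big\{\sum_{\rm far}Z_j<\overline Y-2\eps E\Big\}\le\exp\Big(-\frac{2\eps^2tE}{C_1h_0^2}\Big)\le e^{-2(I+1)} .
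\]
Let $\Omega'$ be the event that \eqref{eq:c3} holds and $\cE(\zeta)+\sum_{\rm near}Z_j+\overline Y<(1+4\eps)E$. It follows that $\PP(\Omega')\ge\frac12e^{-I}$.

We now compare $\Omega'$ with
\[
 \Omega'':=\Big\{\cE(\zeta)+\sum_{\rm near}Y_j+\overline Y<(1+4\eps)E\Big\}.
\]
Split $\Omega'$ according to the set $J$ of near sites with $M_j>h_j$. Since $Z_j$ is constant on $\{M_j>h_j\}$, the part belonging to $J$ has the form $\Omega_J\cap\{M_j>h_j\text{ for }j\in J\}$, where $\Omega_J$ depends only on the near sites outside $J$. If $M_j\le c_\psi h_j$, then $Y_j\le c_\psi s_jh_j$. Hence $\Omega_J\cap\{M_j\le c_\psi h_j\text{ for }j\in J\}\subset\Omega''$, and independence gives
\[
 \PP(\Omega')\le\PP(\Omega'')\sum_J\prod_{j\in J}\frac{\PP\{M>h_j\}}{\PP\{M\le c_\psi h_j\}} .
\]
The sum runs over sets $J$ with at most $C_3L^{d-2}$ inner sites, and it factorises into an inner and an outer part. The inner part is at most $(C_\eps L^d)^{C_3L^{d-2}}=e^{o(L^d)}$. The outer part is at most $e^{\eps(I+1)}$ by \eqref{eq:par} and \eqref{eq:far}. Thus $\PP(\Omega'')\ge e^{-(1+\eps)I-o(L^d)}$, uniformly in $\zeta$.

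Finally, the event $\sum_{\rm far}Y_j\le\overline Y+\eps E$ is independent of $\Omega''$. By Markov's inequality its probability is at least $\eps/(C_1\overline M+1)$. The two events together imply $\cH(\zeta)<(1+5\eps)E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var} -- first part}

Put $E':=(1+5\eps)(1-\eps)^{-2}E\le14E$. We combine \eqref{eq:start}, Lemma~\ref{lem:cover} and Proposition~\ref{prop:resample}, and normalise $\zeta$. This gives
\[
 N(E)\le C\,e^{2\eps L^d}\,P(E')^{1/(1+\eps)} .
\]
By \eqref{eq:apriori}, $L^d\le C|\log P(E')|$ with $C$ independent of $\eps$. Since $\eps$ is arbitrary, the upper bound in \eqref{eq:var} follows.

Together with $P(E)\le e^{tE-\Gamma(t)}$ it gives $N(E)\le e^{(1-\eps^2)tE-(1-\eps)\Gamma(t)}$ for all $t>0$ and all $E$ below some $E_\eps>0$. For larger $E$ we use $N(E)\le C(1+E)^{d/2}$. Hence
\[
 \widetilde N(t)=t\int_0^\infty e^{-tE}N(E)\,dE\le\eps^{-2}e^{-(1-\eps)\Gamma(t)}+O(e^{-tE_\eps/2}).
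\]
Since $\Gamma(t)\to\infty$ and $\Gamma(t)=o(t)$, we obtain $\log\widetilde N(t)\le-(1-o(1))\Gamma(t)$. \qed

\subsection{Proof of Theorem~\ref{thm:const} -- first part}\label{ss:liminf}

In case (a) put $n(s):=s^{\sigma_*}$ and $\sigma:=\sigma_*$. In case (b) put $n(s):=G_w(s)$ and $b:=1$. In both cases, as $s\to\infty$,
\begin{equation}\label{eq:rv}
 G_w(sa)/n(s)\to b\,a^\sigma\quad(a>0),\qquad G_w(sa)/n(s)\le C(1+a)\quad(a\ge0).
\end{equation}
We link $s$, $L$ and $t$ by $L^2=s/n(s)$ and $t=sL^d$. Then
\[
 tL^{-2}=L^dn(s),\qquad tL^{-2-2\eta}=\big(s^{-\sigma_*}n(s)\big)^{1/(1-\sigma_*)} .
\]
The last quantity equals $1$ in case (a) and tends to infinity in case (b). If $\eta>d/2$, then $\sigma\ge\sigma_*>0$. So $t(L)$ is admissible, and Lemmas~\ref{lem:block} and~\ref{lem:shell} together with \eqref{eq:core} give
\begin{equation}\label{eq:rough}
 c\,tL^{-2}\le\Gamma(t)\le C\,tL^{-2}.
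\end{equation}
Our aim is to prove
\begin{equation}\label{eq:goal}
 \Gamma(t)/(tL^{-2})\to\chi .
\end{equation}
By \eqref{eq:rough} this also gives $0<\chi<\infty$. Here we show that the lower limit is at least $\chi$, which corresponds to the upper bound on $N$.

For any set $J$ of sites we have
\begin{equation}\label{eq:rep1}
 \frac{L^2}t\sum_{j\in J}\cG\big(tu_{\phi_L}(j+\cdot)\big)=\int_{[LX]\in J}\frac{\cG(s\,a_L(X,\cdot))}{n(s)}\,dX .
\end{equation}
In case (a) the same quantity also equals
\begin{equation}\label{eq:rep2}
 \int_{[S_LY]\in J}\cG\big(tu_{\phi_L}([S_LY]+\cdot)\big)\,dY .
\end{equation}

Fix $R_0\ge1$ and a sequence $t\to\infty$ which realises the lower limit. By Lemma~\ref{lem:ims}(iii) there are trial functions $\phi_L$ with $\Phi_L\in H^1_0(Q_{R_0+1})$ and
\[
 \Gamma(t,\phi_L)\le\Gamma(t)+2C_0R_0^{-2}\,tL^{-2}.
\]
By \eqref{eq:rough} the $\Phi_L$ are bounded in $H^1$. Along a subsequence they converge in $L^2$ to some $\Phi\ge0$ with $\|\Phi\|_2=1$, and the integrands in Lemma~\ref{lem:scale} tend to $0$ almost everywhere, for every $K$. Proposition~\ref{prop:hom} gives $\liminf L^2\cE(\phi_L)\ge\cE_A(\Phi)$.

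Since $\inf w>0$, it follows from \eqref{eq:rv} that the integrand in \eqref{eq:rep1} tends to $b\,\Phi^{2\sigma}$ almost everywhere on $\{\Phi>0\}$. Fatou's lemma therefore produces the term $b\int_{\Phi>0}\Phi^{2\sigma}$. Nothing more is needed in case (b), or if all directions are quantum.

Otherwise, the integrand in \eqref{eq:rep2} is at least $\cG(a^K_L(Y,\cdot))$, which tends to $\cG(T^K_\Phi(Y,\cdot))$. Letting $K\to\infty$, we see that its lower limit is at least $\cG(T_\Phi(Y,\cdot))$ for almost every $Y$. If $\eta=d/2$, the integrands in \eqref{eq:rep1} and \eqref{eq:rep2} coincide. We then use the first bound on $\{\Phi>0\}$ and the second on $\{\Phi=0\}$. If $\eta>d/2$, we use \eqref{eq:rep1} for the sites with $|j|\le(R_0+2)L$ and \eqref{eq:rep2} for the others. Every $Y$ with $Y_c\ne0$ eventually belongs to the second domain of integration.

In all cases Fatou's lemma gives $\liminf\Gamma(t,\phi_L)/(tL^{-2})\ge\chi$. It remains to let $R_0\to\infty$. \qed

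\section{Lower bound}

\subsection{Proof of Theorem~\ref{thm:var} -- final part}

The lower bound in \eqref{eq:var} follows from Lemma~\ref{lem:ims}(ii), whose prefactor is negligible by \eqref{eq:apriori}. For $t\ge1$ the same lemma gives
\[
 e^{-\Gamma(t)}\le t\int_0^\infty e^{-tE}P(E+1/t)\,dE\le C_\eps\,t^{d/2}\,\widetilde N\big(t/(1+\eps)\big).
\]
Now $\Gamma((1+\eps)t)\le(1+\eps)\Gamma(t)$ by concavity, and $\log t=o(\Gamma(t))$ by \eqref{eq:apriori}. Hence $\log\widetilde N(t)\ge-(1+o(1))\Gamma(t)$. \qed

\subsection{Proofs of Theorems~\ref{thm:order} and~\ref{thm:aniso}}

\begin{proposition}\label{prop:order}
Let $\delta\in\,]0,1]$. For all large $L$ and all $t>0$:
\begin{enumerate}
\item If $\Psi_L(t)\ge\delta\,tL^{-2}$, then $|\log N(c_\delta L^{-2})|\ge c_\delta\,tL^{-2}$.
\item If $\Psi_L(t)\le\delta^{-1}tL^{-2}$, then $|\log N(C_\delta L^{-2})|\le C_\delta\,tL^{-2}$.
\end{enumerate}
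\end{proposition}

\begin{proof}
By Theorem~\ref{thm:var} it suffices to prove both claims with $P$ in place of $N$. The first follows from Lemma~\ref{lem:block}(ii) and $P(E)\le e^{tE-\Gamma(t)}$.

For the second take $\phi$ from Lemma~\ref{lem:block}(i), and put $x_j:=t\hat u_\phi(j)$ and $\Xi:=\sum_jG(x_j)\le C_\delta tL^{-2}$. By \eqref{eq:Gg}, with probability at least $e^{-C\Xi}$ we have $x_jM_j\le2G(x_j)$ at all sites with $x_j\ge1$. At the other sites $x_j\le G(x_j)/G(1)$. So, independently, their sum $\sum x_jM_j$ is at most $C\Xi$ with probability at least $\frac12$. On the intersection of the two events, $\cH(\phi)\le CL^{-2}+C\Xi/t<C_\delta L^{-2}$. Hence $P(C_\delta L^{-2})\ge\frac12e^{-C\Xi}$. The factor $\frac12$ can be absorbed, because the left-hand side tends to $0$ by \eqref{eq:apriori}.
\end{proof}

Theorem~\ref{thm:order} is the case $\delta=1$, $L=E^{-1/2}$, $t=\Theta(E)/E$.

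For Theorem~\ref{thm:aniso} define $s$ by $G(s)/s=L^{-2}$ and put $t:=sL^d$. Then $tL^{-2}=L^dG(s)$, and \eqref{eq:Gg} shows that
\[
 c\,g(2L^{-2})\le G(s)\le2\,g(L^{-2}/2).
\]
Proposition~\ref{prop:order} with \eqref{eq:core} gives the second term in (i). If $\eta=d/2$, then with \eqref{eq:Psiup} it gives (ii). The first term in (i) follows by taking $t=L^{2+2\eta}$ in the first claim of Lemma~\ref{lem:shell}.

For $\eta=d/2$, assertion (iii) is contained in (ii). Otherwise $\xi>0$, and \eqref{eq:Gg} gives $G(x)\le Cx^\sigma$ with $\sigma=\xi/(1+\xi)$. The choice $t=L^{2+d+2\xi}$ is then admissible, and \eqref{eq:Psiup} gives $\Psi_L(t)\le CtL^{-2}$. Proposition~\ref{prop:order}(ii) completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:const} -- final part}

The closed support of an $H^1$-function can be much larger than the set where the function is positive. The following lemma deals with this point.

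\begin{lemma}\label{lem:usc}
Let $0\le\Phi\in H^1(\R^d)$, $\|\Phi\|_2=1$ and $\eps>0$. There are a compact set $\cS$, on which $\Phi>0$ almost everywhere, and a function $\widetilde\Phi\in H^1(\R^d)$ with
\[
 0\le\widetilde\Phi\le\Phi\,1_{\cS},\qquad\|\widetilde\Phi\|_2\ge1-\eps,\qquad\cE_A(\widetilde\Phi)\le\cE_A(\Phi)+\eps .
\]
\end{lemma}

\begin{proof}
Truncation gives a bounded, compactly supported $\Phi_1$ with $0\le\Phi_1\le\Phi$ which is arbitrarily close to $\Phi$ in $H^1$. For large $k$ let $\Phi_2$ minimise $\cE_A(\Phi_2)+k\|\Phi_2-\Phi_1\|_2^2$ under the constraint $\Phi_2\le\Phi_1$. Taking the positive part does not increase this functional, so $\Phi_2\ge0$. Comparison with $\Phi_1$ gives $\cE_A(\Phi_2)\le\cE_A(\Phi_1)$ and $\|\Phi_2-\Phi_1\|_2^2\le\cE_A(\Phi_1)/k$.

Downward variations show that $\nabla\cdot A\nabla\Phi_2\ge-k\|\Phi_1\|_\infty$ in the sense of distributions. After a linear change of variables, $\Phi_2$ is thus subharmonic up to a quadratic polynomial, and it has an upper semicontinuous representative. For small $\tau>0$ we may therefore take $\cS:=\{\Phi_2\ge\tau\}\cap\operatorname{supp}\Phi_1$ and $\widetilde\Phi:=(\Phi_2-\tau)_+$.
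\end{proof}

We keep the notation of Subsection~\ref{ss:liminf} and bound the upper limit in \eqref{eq:goal}. Let $\Phi$ be a function on which the functional defining $\chi$ is finite. Take $\cS$ and $\widetilde\Phi$ from Lemma~\ref{lem:usc} and put $\widehat\Phi:=\widetilde\Phi/\|\widetilde\Phi\|_2\le\Phi/(1-\eps)$. Choose bounded open sets $O\supset\cS$ and $O'\supset\overline O$ with $|O'\setminus\cS|\le\eps$. Proposition~\ref{prop:hom} provides $\Phi_L\in H^1_0(O)$ with
\begin{equation}\label{eq:kin}
 \Phi_L\to\widehat\Phi\ \text{ in }L^2,\qquad L^2\cE(\phi_L)\to\cE_A(\widehat\Phi)\le\frac{\cE_A(\Phi)+\eps}{(1-\eps)^2}.
\end{equation}
After taking absolute values and normalising, we may assume that the $\phi_L$ are trial functions. We split the sum in \eqref{eq:Gamma} into the sites of $J:=\{j:\Lambda_j\subset LO'\}$ and the rest. From now on constants may depend on $O$ and $O'$.

\subsubsection{The sites in $J$}

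By \eqref{eq:rv} the integrand in \eqref{eq:rep1} is at most $C(1+\sup_ya_L(X,y))$, and this bound converges in $L^1(O')$ by \eqref{eq:lim1}. Along any subsequence for which the integrand in \eqref{eq:lim1} tends to $0$ almost everywhere, the upper limit of the integrand in \eqref{eq:rep1} is at most $b\,\widehat\Phi^{2\sigma}$, with $0^0:=1$. By Fatou's lemma the upper limit of \eqref{eq:rep1} is at most
\begin{equation}\label{eq:in}
 b\int_{O'}\widehat\Phi^{2\sigma}\le\frac b{(1-\eps)^2}\int_{\cS}\Phi^{2\sigma}+b\eps .
\end{equation}

\subsubsection{The remaining sites}

For $j\notin J$ the cube $\Lambda_j$ has distance at least $cL$ from $LO$. So $u_{\phi_L}$ on $\Lambda_j$ involves only the values of $f$ on $\{\varrho\ge\delta r_1\}$, for some fixed $\delta>0$. We cover this set by the shells with $r=2^i\delta r_1$, $i\ge0$. By \eqref{eq:Sigma} the remaining sites contribute at most $C\sum_r\Sigma(r)$ to $\Gamma(t,\phi_L)$.

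This is $o(tL^{-2})$ in two cases. If all directions are quantum, it follows from \eqref{eq:shell}, since $r_1/r_*\to\infty$. In case (b), the shells with $r/r_*\notin[1/K,K]$ give at most $CK^{-c}tL^{-2}$ by \eqref{eq:shell}. The others give at most $C_K\Sigma(r_*)=C_KL^{2\eta}G(tL^{-2-2\eta})$, which is $o(tL^{-2})$ because $tL^{-2-2\eta}\to\infty$.

There remains case (a) with a critical or classical direction. For $y\in\Lambda_0$ we have
\[
 t\,u_{\phi_L}([S_LY]+y)\le T^K_{\widehat\Phi}(Y,y)+e_L(Y),
\]
where $e_L(Y):=\sup_y|a^K_L(Y,y)-T^K_{\widehat\Phi}(Y,y)|+t\,\hat u_{\phi_L}[f-f^K]([S_LY])$. By \eqref{eq:lim2}, \eqref{eq:Sigma} and \eqref{eq:shell},
\[
 \limsup_{L\to\infty}\int_{[S_LY]\notin J}G(e_L(Y))\,dY\le CK^{-c}.
\]
The function $u=T^K_{\widehat\Phi}(Y,\cdot)$ satisfies $\inf u\ge c_\psi\sup u$. For such $u$ and any number $e\ge0$,
\[
 \cG(u+e)\le(1+\eps)\,\cG(u)+C_\eps\,G(e).
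\]
Indeed, either $e\le\eps\inf u$, or else $u+e\le C_\eps e$. We insert this into \eqref{eq:rep2}, and let first $L$ and then $K$ tend to infinity. The contribution of the remaining sites, divided by $tL^{-2}$, thus has upper limit at most
\begin{equation}\label{eq:out}
 \frac{1+\eps}{(1-\eps)^2}\int_{O^*}\cG\big(T_\Phi(Y,\cdot)\big)\,dY,
\end{equation}
where $O^*:=\R^d$ if $\eta>d/2$ and $O^*:=\R^d\setminus\cS$ if $\eta=d/2$. In the latter case $\sigma=0$ and $\cG\le b$, so that
\[
 b\,|\cS|+\int_{O^*}\cG(T_\Phi)\le b\,|\{\Phi>0\}|+\int_{\Phi=0}\cG(T_\Phi).
\]
We add \eqref{eq:kin}, \eqref{eq:in} and, where present, \eqref{eq:out}. Letting $\eps\downarrow0$ and optimising over $\Phi$ completes the proof of \eqref{eq:goal}.

\subsubsection{Tauberian argument}

De Bruijn's theorem \cite[Thm.~4.12.9]{BGT87} can be stated as follows. Suppose that $-\log\widetilde N(t)\sim\Gamma(t)$ and that $\Gamma$ is regularly varying with index $a\in\,]0,1[$. Then $|\log N|$ is regularly varying at $0$ with index $-a/(1-a)$, and
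\[
 \big|\log N\big(a\Gamma(t)/t\big)\big|\sim(1-a)\,\Gamma(t).
\]
By Theorem~\ref{thm:var} and \eqref{eq:goal} this applies with $\Gamma(t)\sim\chi\,tL^{-2}$. The index is $a=\eta'/(1+\eta')$, where $\eta':=\frac d2+\frac\sigma{1-\sigma}$. Consequently
\[
 |\log N(L^{-2})|\sim(a\chi)^{\eta'}(1-a)\,\chi\,tL^{-2}=\mathcal C(\eta',\chi)\,L^dn(s).
\]
In case (a) we have $\eta'=\eta$ and $L^dn(s)=L^{2\eta}$. In case (b) we have $s=s_E$ for $E=L^{-2}$. This proves Theorem~\ref{thm:const}. \qed

\appendix
\section{Failure of the Legendre form of the optimal-fluctuation formula}

The optimal-fluctuation formula is customarily written as
\begin{equation}\label{eq:leg}
 |\log N(E)|\sim\sup_{t>0}\,\big(\Gamma(t)-tE\big),
\end{equation}
compare \cite{LMW03}. By Theorem~\ref{thm:var} and de Bruijn's theorem, this is correct whenever $\Gamma$ is regularly varying with index in $]0,1[$. That includes all cases of Theorem~\ref{thm:const}. The right-hand side of \eqref{eq:leg} is convex in $E$, so the following example shows that \eqref{eq:leg} fails in general.

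\begin{proposition}
There is an alloy-type potential in $d=3$, with $U_{\rm per}=0$, $f=1_{\Lambda_0}$ and $g(\eps)\le|\log\eps|$ for small $\eps$, for which $|\log N|$ is not asymptotic to any convex function as $E\downarrow0$.
\end{proposition}

\begin{proof}
Let the couplings take the values $\eps_n:=e^{-(n+1)!}$, $n\ge0$, with $\PP\{M\le\eps_n\}=e^{-n!}$ for $n\ge1$. For $\eps_{n+1}\le\eps<\eps_n$ we have $g(\eps)=(n+1)!\le|\log\eps|$. Put $I:=|\log N|$ and $\Theta_n:=(n+1)!\,\eps_n^{-3/2}$, and fix $\delta\in\,]0,\frac12[$.

If all couplings in $\overline{Q_R}$ are at most $\eps_k$, then $\lambda_R\le\eps_k+CR^{-2}$. Lemma~\ref{lem:ims}(i), used with $k=n$ and with $k=n+1$, gives
\begin{equation}\label{eq:A1}
 I\big((1+\delta)\eps_n\big)\le C_\delta\,n!\,\eps_n^{-3/2}=o(\Theta_n),\qquad I(\eps_n/2)\le C\Theta_n .
\end{equation}

Now let $R:=\lceil(C_0/\delta\eps_n)^{1/2}\rceil$, and let $B$ be the union of those unit cubes meeting $Q_R$ whose coupling is at most $\eps_{n+1}$. Then $V\ge\eps_n-\eps_n1_B$ on $Q_R$. Sobolev's inequality gives $\int_B\phi^2\le C|B|^{2/3}\|\nabla\phi\|_2^2$. So $\lambda_R<\eps_n$ forces $|B|\ge c\,\eps_n^{-3/2}$, which has probability at most $2^{(2R+1)^3}e^{-c\Theta_n}$. Lemma~\ref{lem:ims}(i) yields
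\[
 I\big((1-\delta)\eps_n\big)\ge(c-o(1))\,\Theta_n,
\]
with $c$ independent of $\delta$. If $I$ were asymptotic to a convex function, \eqref{eq:A1} would give $I((1-\delta)\eps_n)\le(4C\delta+o(1))\Theta_n$. For small $\delta$ this is a contradiction.
\end{proof}

\begin{thebibliography}{LMW03}

\bibitem[BGT87]{BGT87} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. {\em Regular variation}. Cambridge University Press, 1987.

\bibitem[BK01]{BK01} M.~Biskup and W.~K\"onig. Long-time tails in the parabolic Anderson model with bounded potential. {\em Ann. Probab.}, 29:636--682, 2001.

\bibitem[DFM19]{DFM19} G.~David, M.~Filoche, and S.~Mayboroda. The landscape law for the integrated density of states. arXiv:1909.10558.

\bibitem[DM93]{DM93} G.~Dal Maso. {\em An introduction to $\Gamma$-convergence}. Birkh\"auser, Boston, 1993.

\bibitem[DV75]{DV75} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotics for the Wiener sausage. {\em Commun. Pure Appl. Math.}, 28:525--565, 1975.

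\bibitem[GK00]{GK00} J.~G\"artner and W.~K\"onig. Moment asymptotics for the continuous parabolic Anderson model. {\em Ann. Appl. Probab.}, 10:192--217, 2000.

\bibitem[GT83]{GT83} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic partial differential equations of second order}. 2nd edition, Springer, Berlin, 1983.

\bibitem[KM83]{KM83} W.~Kirsch and F.~Martinelli. Large deviations and Lifshitz singularity of the integrated density of states of random Hamiltonians. {\em Commun. Math. Phys.}, 89:27--40, 1983.

\bibitem[KP19a]{KP19a} K.~Kaleta and K.~Pietruska-Pa{\l}uba. Lifschitz tail for alloy-type models driven by the fractional Laplacian. arXiv:1906.03419.

\bibitem[KP19b]{KP19b} K.~Kaleta and K.~Pietruska-Pa{\l}uba. Lifshitz tail for continuous Anderson models driven by L\'evy operators. arXiv:1910.01153.

\bibitem[KS86]{KS86} W.~Kirsch and B.~Simon. Lifshitz tails for periodic plus random potentials. {\em J. Stat. Phys.}, 42:799--808, 1986.

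\bibitem[KW05]{KW05} W.~Kirsch and S.~Warzel. Lifshits tails caused by anisotropic decay: the emergence of a quantum-classical regime. {\em Math. Phys. Anal. Geom.}, 8:257--285, 2005. arXiv:math-ph/0310033.

\bibitem[Lif63]{Lif63} I.~M. Lifshitz. Structure of the energy spectrum of the impurity bands in disordered solid solutions. {\em Sov. Phys. JETP}, 17:1159--1170, 1963.

\bibitem[LMW03]{LMW03} H.~Leschke, P.~M\"uller, and S.~Warzel. A survey of rigorous results on random Schr\"odinger operators for amorphous solids. {\em Markov Process. Relat. Fields}, 9:729--760, 2003.

\bibitem[Lut76]{Lut76} J.~M. Luttinger. New variational method with applications to disordered systems. {\em Phys. Rev. Lett.}, 37:609--612, 1976.

\bibitem[LW04]{LW04} H.~Leschke and S.~Warzel. Quantum-classical transitions in Lifshits tails with magnetic fields. {\em Phys. Rev. Lett.}, 92:086402, 2004. Cited from arXiv:cond-mat/0310389.

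\bibitem[Met11]{Met11} B.~Metzger. An effective medium approach to the asymptotics of the statistical moments of the parabolic Anderson model and Lifshitz tails. arXiv:1106.5728.

\bibitem[Mez87]{Mez87} G.~A. Mezincescu. Lifschitz singularities for periodic operators plus random potentials. {\em J. Stat. Phys.}, 49:1181--1190, 1987.

\bibitem[Nag41]{Nag41} B.~Sz.-Nagy. \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung. {\em Acta Sci. Math. (Szeged)}, 10:64--74, 1941.

\bibitem[Nak77]{Nak77} S.~Nakao. On the spectral distribution of the Schr\"odinger operator with random potential. {\em Japan. J. Math.}, 3:111--139, 1977.

\bibitem[Oku81]{Oku81} H.~\^Okura. An asymptotic property of a certain Brownian motion expectation for large time. {\em Proc. Japan Acad. Ser. A}, 57:155--159, 1981.

\bibitem[Pas77]{Pas77} L.~A. Pastur. Behavior of some Wiener integrals as $t\to\infty$ and the density of states of Schr\"odinger equations with random potential. {\em Theor. Math. Phys.}, 32:615--620, 1977.

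\bibitem[PF92]{PF92} L.~Pastur and A.~Figotin. {\em Spectra of random and almost-periodic operators}. Springer, Berlin, 1992.

\bibitem[Szn98]{Szn98} A.-S. Sznitman. {\em Brownian motion, obstacles and random media}. Springer, Berlin, 1998.

\end{thebibliography}

\end{document}
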